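\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\title{Counting the Mass Points of the Optimal Input for the Amplitude Constrained Gaussian Channel: An Asymptotically Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers the scalar additive Gaussian channel whose input is bounded in magnitude by $A$. The capacity-achieving input has a finite number $K(A)$ of mass points. It was recently shown that $K(A)$ is asymptotic to an explicit multiple of $A^{4/3}$, which leaves an uncertainty of $o(A^{4/3})$ points.

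The first main result of this paper reduces the uncertainty to rounding. There are absolute constants $c_1$ and $c_0$ such that, as $A\to\infty$,
\[
K(A)=\Big\lceil \tfrac{3}{4\pi}\big(\tfrac{3\pi}{2}\big)^{1/3}A^{4/3}+\tfrac{1}{2\pi^2}\big(\tfrac{3\pi}{2}\big)^{2/3}A^{2/3}+c_1A^{1/3}+\tfrac19\log A+c_0+o(1)\Big\rceil .
\]
In terms of these two constants, the formula gives the exact support size for all amplitudes outside a set of density zero. It also locates the amplitudes at which the support size changes to within a vanishing fraction of their spacing. The second main result locates the individual mass points with the same relative precision.
\end{abstract}

\section{Introduction}
We study the channel
\begin{align}
Y=X+Z,
\end{align}
where the standard Gaussian noise $Z$ is independent of the real input $X$. Under the constraint $|X|\le A$, its capacity is
\begin{align}
C(A)=\max_{X\colon |X|\le A} I(X;Y).
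\end{align}
Smith \cite{Smith} proved that the maximizing distribution $P_{X^\star}$ is unique, symmetric and finitely supported. Let $K(A)$ be the number of its mass points. Dytso, Yagli, Poor and Shamai \cite{DYPS} asked how $K(A)$ depends on $A$, and their main theorem places it between a multiple of $A$ and a multiple of $A^2$. In this work we answer their question for large $A$ with a formula whose error, before rounding to an integer, tends to zero.

\subsection{Prior Work}
Linear growth of $K(A)$ was conjectured in \cite{DYPS}. The numerical results of Mattingly \emph{et al.}\ \cite{MTAM} suggested the order $A^{4/3}$, and Abbott and Machta \cite{AM} derived this exponent heuristically by treating the input as a slowly modulated comb. Wang \cite{Wang} ruled out linear growth. The lower bound was then raised to order $A\sqrt{\log A}$ by Wang, Barletta and Dytso \cite{WBD}, and to order $A^{4/3}$ by Firdaus, Barletta and Dytso \cite{FBD}.

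The closest results are those of Li \cite{Li} and of Fan, Zou, Gao and Wang \cite{FZGW}, who independently proved that
\begin{align}
K(A)=\frac{3}{4\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}A^{4/3}+o(A^{4/3}). \label{eq:leading}
\end{align}
Both papers also find the leading order of the local spacing of the mass points.

Another line of work, which goes back to Sharma and Shamai \cite{SS}, follows the support as $A$ grows. Barletta and Dytso \cite{BD} showed that the support size can change only through a change at the origin. Liu, Xu and Xu \cite{LXX} studied the first transitions. Finally, \cite[Theorem~1.1]{FZGW} shows that there are thresholds $0=A_1<A_2<\cdots$ with
\begin{align}
K(A)=n \iff A_{n-1}<A\le A_n. \label{eq:stairs}
\end{align}

Our proof takes the upper bound in \eqref{eq:leading} as an input; Lemma~\ref{lem:known} lists the facts about the channel that it uses. Several ideas also have precedents. A phase shift of half a period under the heat flow is the mechanism identified in \cite{Li}. Supporting slopes that can take only discrete values, and the use of convexity near an endpoint, appear in \cite{FZGW}. Describing an atomic measure by a level set of an inner function is classical \cite{Clark}.

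\subsection{Contributions and Paper Outline}
The new tool is a pair of analytic functions: a phase that counts the mass points exactly, and an amplitude in which the double zeros of the optimality condition cancel the poles of a Cauchy transform of the input. The two satisfy a difference equation in the complex plane, which can be solved to high accuracy. The paper is organized as follows:
\begin{enumerate}
\item Section~\ref{sec:main} states the main results;
\item Section~\ref{sec:phase} constructs the phase and the amplitude and derives the difference equation;
\item Section~\ref{sec:profiles} finds the local limits of the amplitude;
\item Section~\ref{sec:proof} solves for the phase and proves the main results; and
\item Section~\ref{sec:conclusion} discusses what remains open.
\end{enumerate}
Two technical lemmas are proved in the appendices.

\subsection{Notation}
Logarithms are natural, and $\ell=A^{1/3}$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. The centered Gaussian density of variance $t$ is $\phi_t$, and $\Phi$ is the standard Gaussian distribution function. Complex variables are written as $z=x+iy$ and $\zeta=\xi+i\eta$. For a meromorphic function $H$ we put $H^\#(z)=\overline{H(\bar z)}$.

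\section{Main Results}\label{sec:main}
For $d>0$, let
\begin{align}
Q(d)=\Big(\frac{3\pi d}{2}\Big)^{1/3},\qquad \Psi(d)=\frac{Q(d)^4+Q(d)^2}{2\pi^2}+\frac19\log d .
\end{align}

\begin{theorem}\label{thm:count}
There are absolute real constants $\beta$ and $\gamma$ such that, with $F(A)=\Psi(A+\beta)+\gamma-\frac16$,
\begin{align}
K(A)=\big\lceil F(A)+o(1)\big\rceil\qquad\text{as } A\to\infty. \label{eq:main}
\end{align}
Equivalently, $-o(1)\le K(A)-F(A)\le 1+o(1)$.
\end{theorem}

Since $\Psi(A+\beta)=\Psi(A)+\beta Q(A)/\pi+o(1)$, this is the formula in the abstract, with $c_1=\beta Q(1)/\pi$ and $c_0=\gamma-\frac16$.

\begin{rem}
The range of width one in Theorem~\ref{thm:count} cannot be narrowed for any continuous $F$, because $K$ is integer valued and unbounded.
\end{rem}

\begin{corollary}
The equality $K(A)=\lceil F(A)\rceil$ holds for all $A$ outside a set of density zero. The thresholds in \eqref{eq:stairs} satisfy
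\begin{align}
F(A_n)=n+o(1),\qquad A_{n+1}-A_n\sim\Big(\frac{\pi^2}{2n}\Big)^{1/4}.
\end{align}
\end{corollary}
\begin{proof}
The equality can fail only if $F(A)$ is within $o(1)$ of an integer. Such $A$ have density zero because $F'\sim Q/\pi$. Applying Theorem~\ref{thm:count} at $A_n$ and immediately to its right gives $F(A_n)=n+o(1)$. The spacing follows from the mean value theorem and $Q(A_n)^4\sim2\pi^2n$.
\end{proof}

The same two constants govern the positions of the mass points. Call $A-x$ the \emph{depth} of a point $x$, and let $0=d_0<d_1<\cdots<d_{K(A)-1}=2A$ be the depths of the mass points. We write $d_j(A)$ when the amplitude must be shown.

\begin{theorem}\label{thm:points}
There are absolute constants $c,C>0$ such that, whenever $C\le d_j\le A-CA^{1/3}$,
\begin{align}
\big|\Psi(d_j+\beta)+\gamma-(2j+1)\big|\le C\Big(d_j^{-1/3}+e^{-c(A-d_j)/A^{1/3}}\Big).
\end{align}
\end{theorem}

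\begin{rem}
We do not have closed forms for $\beta$ and $\gamma$. The following is only a numerical consistency check. The depths $d_1\approx2.718$ and $d_2\approx4.889$ reported in \cite{AM} give $\Psi(d_1)\approx1.907$ and $\Psi(d_2)\approx3.908$, which suggests $\beta\approx0$ and $\gamma\approx1.09$. With these values, $F(1.665)\approx1.97$ at the threshold $A_2\approx1.665$ of \cite{SS}. Also $F(29.85)\approx39.7$, and $K(29.85)=40$ is reported in \cite{FBD}.
\end{rem}

\section{A Phase and an Amplitude for the Optimal Input}\label{sec:phase}

\subsection{Known Properties of the Optimal Input}
Normalize the input as $\mu=\sqrt{2\pi e}\,e^{C(A)}P_{X^\star}$, and put
\begin{align}
\sigma=\mu-dx,\qquad f=\phi_1*\mu,\qquad w=f-1=\phi_1*\sigma,\qquad U=\phi_1*\log f .
\end{align}
The function $U$ is entire, since $\log f$ grows at most quadratically.

\begin{lemma}\label{lem:known}
The following hold for $A\ge1$.
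\begin{enumerate}
\item[(a)] \cite{Smith} $U\ge0$ on $[-A,A]$, and $U=0$ at every mass point.
\item[(b)] \cite[Lemma~3.1]{FZGW} With absolute constants, $|\sigma|([x,x+1])\le C$ and $|\log f(x)|+|U(x)|\le C(1+\operatorname{dist}(x,[-A,A])^2)$ for all real $x$. Moreover, $|w(x)|\le Ce^{-c(A-|x|)^{2/3}}$ for $|x|\le A$.
\item[(c)] \cite[Theorem~1]{Li}, \cite[Theorem~1.2]{FZGW} As $A\to\infty$, $K(A)\le\frac{1+o(1)}{2\pi}\int_{-A}^AQ(A-|x|)\,dx$.
\item[(d)] \cite{BD} The points $\pm A$ are mass points. As $A$ varies, every nonzero mass point has a unique continuous local continuation, and the support size changes only at the origin. In particular, if $0<L<A_0$ and no $d_j(A_0)$ equals $L$, then $\#\{j\colon d_j(A)<L\}$ is constant for $A$ near $A_0$.
\end{enumerate}
\end{lemma}

\subsection{Definition of the Phase and the Amplitude}
For a parameter $b>0$, define the filtered Cauchy transform
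\begin{align}
H(z)=\frac1{2\pi i}\int\frac{e^{ib(z-t)-(z-t)^2/(2b^2)}}{t-z}\,d\mu(t). \label{eq:H}
\end{align}
It is meromorphic, and its poles are simple and lie exactly at the mass points. The function
\begin{align}
\rho(z)=-H(z)-H^\#(z)=\int\frac{\sin b(z-t)}{\pi(z-t)}\,e^{-(z-t)^2/(2b^2)}\,d\mu(t)
\end{align}
is entire and real on the real axis. Our two main objects are
\begin{align}
\Theta=-\frac{H}{H^\#}=\frac{H}{\rho+H},\qquad a=UHH^\# .
\end{align}

We have $\Theta\Theta^\#=1$, and the symmetry of $\mu$ gives $H(-z)=H^\#(z)$. Hence $\Theta(x)=\Theta(0)e^{i\theta(x)}$ on the real axis, where the \emph{phase} $\theta$ is real analytic and odd. At real points where $\rho\ne0$,
\begin{align}
\Theta(x)=1\iff x\text{ is a mass point},\qquad\text{and}\qquad U=a\,|1-\Theta|^2/\rho^2. \label{eq:level}
\end{align}

The \emph{amplitude} $a$ is even, satisfies $a^\#=a$, and is nonnegative on $(-A,A)$. By Lemma~\ref{lem:known}(a), $U$ vanishes to at least second order at interior mass points and vanishes at $\pm A$. Therefore $(A^2-z^2)a(z)$ is entire. It is bounded on every horizontal strip because of the Gaussian factor in \eqref{eq:H}. Every zero of $\Theta$ is a zero of $a$ of at least the same multiplicity.

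\subsection{The Difference Equation}
We measure the local deviation from flatness by
\begin{align}
W=|U|+w^2 .
\end{align}
Our arguments are made along sequences with $A\to\infty$, and the index is suppressed. Constants may depend on the sequence. We use without comment that an $O$ or $o$ estimate holds uniformly if it holds along a subsequence of every sequence under consideration.

\begin{definition}
A \emph{window} is a sequence of triples $(A,x_0,q)$ such that $A\to\infty$, $A-|x_0|\asymp A$, $q\asymp\ell$ and, for some positive constants $c,C,\Lambda$,
\begin{align}
W(x_0+x)\le Ce^{-q^2+\Lambda|x|/q},\qquad |x|\le cA. \label{eq:window}
\end{align}
A sequence of parameters $b$ is \emph{admissible} for the window if $b/q\to\delta$ for some $\delta\in(0,\frac14]$.
\end{definition}

For the rest of this section, fix a window and an admissible $b$. Put $h=q^{-2}$ and
\begin{align}
g(\zeta)&=e^{-iq^2\zeta}H(x_0+q\zeta), & V(\zeta)&=e^{-q^2-iq^2\zeta}\,U(x_0+q(\zeta-2i)),\\
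G(\zeta)&=e^{-iq^2\zeta}\Theta(x_0+q\zeta), & \alpha(\zeta)&=e^{q^2}a(x_0+q\zeta).
\end{align}
Condition \eqref{eq:window} says that, near $x_0$, the measure $\sigma$ has almost no frequencies below $q$. The next lemma, proved in Appendix~\ref{app:fourier}, collects the consequences.

\begin{lemma}\label{lem:fourier}
After enlarging $\Lambda\ge1$, put $E=e^{\Lambda|\xi|}$. For every fixed $\delta'\in(0,\delta)$ and $N\ge1$, all large $A$, and all real $\xi$,
\begin{align}
|g(\zeta)|&\le CE/\eta, && 1/q\le\eta\le1+\delta', \label{eq:g}\\
|\rho(x_0+q\zeta)-1|&\le e^{-q^2/2}E, && |\eta|\le5/4, \label{eq:rho}\\
V(\zeta)&=\sum_{j<N}\frac{h^j}{j!}g^{(2j)}(\zeta)+O(h^NE), && |\eta-1|\le\delta', \label{eq:V}\\
e^{q^2/2}w(x_0+q\xi)&=2\Re\big(e^{iq^2\xi}g(\xi+i)\big)+O(hE). \label{eq:w}
\end{align}
\end{lemma}

These estimates for $H$ stay away from the real axis. Optimality and the positivity of $\mu$ carry them down to the axis.

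\begin{lemma}\label{lem:local}
Fix $\delta'\in(0,\delta)$ and $N\ge1$. For large $A$ and $|\xi|\le q^{1/3}$:
\begin{enumerate}
\item[(a)] $\alpha$ is analytic and $O(E^4)$ for $|\eta|\le1+\delta'$;
\item[(b)] $G$ is analytic and $O(E)$ for $0\le\eta\le1+\delta'$;
\item[(c)] for $|\eta-1|\le\delta'$,
\begin{align}
\alpha(\zeta)=-G(\zeta)\sum_{j<N}\frac{h^j}{j!}(G^\#)^{(2j)}(\zeta-2i)+O(h^NE^2); \label{eq:difference}
\end{align}
\item[(d)] $\theta'(x)\ge q-C/q$ for $|x-x_0|\le q$, and $[x_0,x_0+1]$ contains at least $q/(2\pi)-2$ mass points.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the definitions,
\begin{align}
\alpha(\zeta)=-g(\zeta)\,V^\#(\zeta-2i)\,(\rho+H)(x_0+q\zeta). \label{eq:alphaexact}
\end{align}
Lemma~\ref{lem:fourier} gives $\alpha=O(E^3)$ on the line $\eta=1+\delta'$, and therefore on its conjugate. Between these lines, apply the maximum principle to the entire function $A^{-2}(A^2-(x_0+q\zeta)^2)\,\alpha(\zeta)\,e^{-(\zeta-\xi_0)^2}$. Its boundary values are $O(e^{4\Lambda|\xi_0|})$. Evaluating at $\xi=\xi_0$ proves (a).

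(b) We first show that $|\Theta|<1$ just above the real axis. Consider
\[
u=\tfrac12+\Re(H/\rho)\qquad\text{on the rectangle}\quad |x-x_0|\le2q^{5/3},\quad 0<y\le1 .
\]
By \eqref{eq:rho}, $\rho=1+o(1)$ on a unit neighborhood of the rectangle, so $u$ is harmonic. By \eqref{eq:g}, $u\ge\frac14$ on the top side. On the bottom side, $u=0$ except at the mass points.

Moreover, $u\ge-Cq$. Indeed, the mass points $t$ with $|t-x|\ge1$ contribute $O(q)$ to $H/\rho$. Each remaining one contributes
\[
\frac{\mu(\{t\})}{2\pi i\,\rho(t)(t-z)}+O\big(q\,\mu(\{t\})\big),
\]
where the first term has positive real part, and these points have total mass $O(1)$. For $|x-x_0|\le q^{5/3}$, the harmonic measure of the vertical sides is $O(ye^{-q})$. The minimum principle, which allows finitely many exceptional boundary points for functions bounded below, gives $u\ge y/4-Cqye^{-q}>0$ there. This means that $|\Theta|<1$.

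For $\eta\ge1/q$ and $|\xi|\le q^{2/3}$, Lemma~\ref{lem:fourier} gives $\rho+H=1+o(1)$, so $G=(1+o(1))g$. Thus $G$ is analytic on $|\xi|\le q^{2/3}$, $0\le\eta\le1+\delta'$. Its modulus is $1$ on the bottom side, $O(E)$ on the top side, and $O(e^q)$ throughout. The maximum principle for $G(\zeta)e^{-(\zeta-\xi_0)^2}$, with $|\xi_0|\le q^{1/3}$, proves (b).

(c) For $\frac12\le\eta\le1+\delta'$ and $|\xi|\le q^{2/3}$ we have $\rho+H=1+O(e^{-cq^2})$. Insert \eqref{eq:V} into \eqref{eq:alphaexact} and replace $g$ by $G$. The derivatives are handled by Cauchy's estimates, starting from a slightly larger $\delta'$.

(d) The subharmonic function $\log|G|$ vanishes on the real axis and is locally bounded above by (b). Comparison with harmonic measure in a rectangle gives
\begin{align}
\log|G(\zeta)|\le C\eta\qquad\text{for bounded $\xi$ and } 0\le\eta\le1+\delta'. \label{eq:linear}
\end{align}
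By the Cauchy--Riemann equations, $\partial_\xi\arg G\ge-C$ on $[-1,1]$. This is the bound on $\theta'$, and the count follows from \eqref{eq:level}.
\end{proof}

\subsection{Profiles}
By Lemma~\ref{lem:local}, every subsequence has a further subsequence along which $\alpha\to\alpha_\infty$ on $|\eta|<1+\delta$ and $G\to G_\infty$ on $0<\eta<1+\delta$, locally uniformly. We call $\alpha_\infty$ a \emph{profile} of the window.

\begin{lemma}\label{lem:profile}
Every profile is a finite sum $\sum_{k\in\mathbb Z}r_ke^{k\pi\zeta}$ with real coefficients, and
\begin{align}
\alpha_\infty(\xi)\ge0,\qquad \alpha_\infty(\xi+i)=-|G_\infty(\xi+i)|^2. \label{eq:signs}
\end{align}
If $\alpha_\infty\not\equiv0$, the largest and smallest $k$ with $r_k\ne0$ are odd, and their coefficients are positive. Along the defining subsequence,
\begin{align}
4|\alpha_\infty(\xi+i)|-o(1)\le\max_{|x-q\xi|\le1}e^{q^2}W(x_0+x)\le4\alpha_\infty(\xi)+4|\alpha_\infty(\xi+i)|+o(1) \label{eq:Wprofile}
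\end{align}
locally uniformly in $\xi$.
\end{lemma}
\begin{proof}
The relations \eqref{eq:signs} follow from $a\ge0$ and from \eqref{eq:difference} with $N=1$. So $\alpha_\infty$ is real on the lines $\eta=0$ and $\eta=1$. By Schwarz reflection it extends to an entire function of period $2i$. Being $O(E^4)$, it is a Laurent polynomial in $e^{\pi\zeta}$. Letting $\xi\to\pm\infty$ in \eqref{eq:signs} gives $r_k>0$ and $(-1)^kr_k<0$ for the extreme indices.

By \eqref{eq:w}, the maximum of $e^{q^2}w^2$ over the interval in \eqref{eq:Wprofile} tends to $4|G_\infty(\xi+i)|^2$. By \eqref{eq:level}, $0\le U\le4a/\rho^2$. These two facts give \eqref{eq:Wprofile}.
\end{proof}

\section{Identification of the Profiles}\label{sec:profiles}
This section shows that every point in the bulk carries a window with a nonzero profile, and finds that profile.

\begin{theorem}\label{thm:profiles}
Let $A\to\infty$ along a sequence, and let $x_0\ge0$ satisfy $A-x_0\asymp A$. There is $q\sim Q(A-x_0)$ such that $(A,x_0,q)$ is a window and, for any admissible $b$, its profiles have the form
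\begin{align}
\alpha_\infty(\zeta)&=re^{\pi\zeta} &&\text{if } x_0/\ell\to\infty, \label{eq:outer}\\
\alpha_\infty(\zeta)&=r(\cosh\pi\zeta-\cos\pi t) &&\text{if } x_0=0, \label{eq:inner}
\end{align}
where $r>0$ and $t\in[0,1]$.
\end{theorem}
\begin{proof}
Define the even, continuous function $\Omega\colon[-A,A]\to[0,\infty]$ by
\[
\Omega=\frac{2}{3\pi}\big(\log^+(1/W)\big)^{3/2}.
\]
For $d>0$, the inequality $\Omega\ge d$ means $W\le e^{-Q(d)^2}$.

\emph{Step 1: Minimizers give windows.} Let $B$ be a $\frac32$-Lipschitz function, which may depend on $A$, and let $x_1$ minimize $\Omega+B$. Suppose that $A-|x_1|\asymp A$ and $\Omega(x_1)\asymp A$. Put $q=Q(\Omega(x_1))$. Then $W(x_1)=e^{-q^2}$ and
\[
\log^+\frac1{W(x)}\ge\Big(q^3-\frac{3\pi}2\big(B(x)-B(x_1)\big)\Big)_+^{2/3},\qquad |x|\le A .
\]
The right side is at least $q^2-\frac{9\pi}4|x-x_1|/q$. When $x-x_1=O(q)$, it equals $q^2-\pi(B(x)-B(x_1))/q+o(1)$. Also, $W\le C$ on $[-A,A]$. Hence $(A,x_2,q)$ is a window for any $x_2=x_1+O(q)$. By \eqref{eq:Wprofile}, its profiles are nonzero and satisfy
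\begin{align}
|\alpha_\infty(\xi+i)|\le C\limsup_{A\to\infty}\exp\Big(\pi\,\frac{B(x_2+q\xi)-B(x_2)}{q}\Big),\qquad\xi\in\mathbb R. \label{eq:growth}
\end{align}
By Lemma~\ref{lem:profile}, a nonzero profile cannot be $O(e^{k\pi|\xi|})$ on this line with $k<1$. Nor can it be $O(e^{3\pi\xi/2})$ on the whole line.

\emph{Step 2: A lower bound on $\Omega$.} We claim that, uniformly on $[-A,A]$,
\begin{align}
\Omega(x)\ge A-|x|-o(A). \label{eq:Omegalow}
\end{align}
Fix a small $\tau>0$ and take $B(x)=(1-\tau)|x|$. Suppose that $\min(\Omega+B)<(1-2\tau)A$ along a sequence. A minimizer then has $A-|x_1|\ge\tau A$ and $\Omega(x_1)\le A$. Lemma~\ref{lem:known}(b) gives $\Omega(x_1)\ge cA$. Step~1 now produces a nonzero profile that is $O(e^{(1-\tau)\pi|\xi|})$, which is impossible. This proves \eqref{eq:Omegalow}.

\emph{Step 3: The lower bound is attained.} We claim that, for each fixed open interval $J\subset(-1,1)$,
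\begin{align}
\inf_{x\in AJ}\big(\Omega(x)+|x|\big)\le A+o(A). \label{eq:Omegaup}
\end{align}
Otherwise $\Omega(x)\ge A-|x|+2\tau A$ on $AJ$ along a sequence, for some $\tau>0$. Let $J'\subset J$ be a compact interval of positive length. For $x\in AJ'$, the triples $(A,x,Q(A-|x|+\tau A))$ form windows. By \eqref{eq:Omegalow}, so do the triples $(A,x,Q(A-|x|-\tau'A))$ for $|x|\le(1-2\tau')A$ and any fixed small $\tau'>0$. Integrate the count in Lemma~\ref{lem:local}(d) over $x$, and then let $\tau'\to0$. Along the sequence,
\[
\liminf\frac{K(A)}{A^{4/3}}\ge\frac1{2\pi}\int_{-1}^1Q\big(1-|u|+\tau\mathbf 1_{J'}(u)\big)\,du ,
\]
which contradicts Lemma~\ref{lem:known}(c).

\emph{Step 4: A window at $x_0$.} Take $B(x)=|x|+\frac12\big||x|-x_0\big|$. Its slope is $\frac12$ on $(0,x_0)$ and $\frac32$ on $(x_0,\infty)$. By \eqref{eq:Omegalow} and \eqref{eq:Omegaup}, a minimizer $x_1\ge0$ of $\Omega+B$ satisfies $x_1=x_0+o(A)$ and $\Omega(x_1)=A-x_0+o(A)$. So Step~1 applies with $q\sim Q(A-x_0)$.

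If $(x_1-x_0)/q\to+\infty$ along a subsequence, then \eqref{eq:growth} with $x_2=x_1$ gives a nonzero profile that is $O(e^{3\pi\xi/2})$. If $(x_1-x_0)/q\to-\infty$, it gives one that is $O(e^{\pi|\xi|/2})$. Both are impossible. Thus $x_1-x_0=O(q)$, and we may take $x_2=x_0$.

If $x_0/\ell\to\infty$, the bound \eqref{eq:growth} is $O(e^{\pi\xi/2}+e^{3\pi\xi/2})$, which leaves only the exponent $k=1$. If $x_0=0$, the profile is even and $O(e^{3\pi|\xi|/2})$, so it equals $r(\cosh\pi\zeta-u)$ with $r>0$ and $u$ real. Evaluating \eqref{eq:signs} at $\xi=0$ gives $|u|\le1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:count} and~\ref{thm:points}}\label{sec:proof}
Fix $\epsilon\in(0,\frac1{10})$; it will be chosen as an absolute constant in Lemma~\ref{lem:compare}. From now on,
\[
b=Q(\epsilon A)/5,\qquad \delta_0=\epsilon^{1/3}/6,\qquad p=\theta' .
\]
Along subsequences, this $b$ is admissible, with $\delta>\delta_0$, for the windows of Theorem~\ref{thm:profiles} with $0\le x_0\le(1-\epsilon)A+\ell^2$. By \eqref{eq:rho}, Lemma~\ref{lem:local}(d) and symmetry, $\rho=1+o(1)$ and $p>0$ for $|x|\le(1-\epsilon)A$ when $A$ is large. For $d_j\le A$, the interval $|x|\le A-d_j$ contains $K(A)-2j$ mass points. Since $\theta$ is odd, \eqref{eq:level} gives the exact identity
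\begin{align}
\theta(A-d_j)/\pi=K(A)-2j-1,\qquad \epsilon A\le d_j\le A. \label{eq:exactcount}
\end{align}
It remains to compute $\theta$ with an error that tends to zero.

\subsection{The Phase Away from the Origin}
\begin{lemma}\label{lem:apriori}
Suppose that $A\to\infty$, $x_0/\ell\to\infty$ and $x_0\le(1-\epsilon)A+\ell^2$. Then $p(x_0)\sim Q(A-x_0)$, the triples $(A,x_0,p(x_0))$ form a window, and $\log a(x_0)=-p(x_0)^2+O(1)$. Moreover, $\theta$ and $\log a$ are analytic for $|x-x_0|\le\ell$ and $|y|\le(1+\delta_0)p(x_0)$, where they satisfy
\[
\theta''=O(\ell^{-2}),\qquad p(x_0)(\log a)'=\pi+o(1).
\]
\end{lemma}
\begin{proof}
Use the window of Theorem~\ref{thm:profiles}. By \eqref{eq:outer}, $\alpha$ eventually has no zeros on any given compact subset of $|\eta|<1+\delta$. Then $G=1/G^\#$ has neither zeros nor poles there, so $\log|G|$ is harmonic and odd in $\eta$. By \eqref{eq:linear}, $C\eta-\log|G|$ is nonnegative for $\eta\ge0$. It vanishes on the axis and is bounded at $\zeta=i$ by \eqref{eq:signs}. The boundary Harnack inequality shows that $\log|G|$ is locally bounded, and hence so are the derivatives of $\log G$. This gives $p(x_0)=q+O(1/q)$ and $\theta''=O(q^{-2})$. The other claims follow from $p(x_0)^2=q^2+O(1)$ and \eqref{eq:outer}.
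\end{proof}

The difference equation upgrades these bounds to a differential equation for $p$. Put
\begin{align}
D(p)=\frac1\pi\Big(\frac23p^3-p-\frac{\pi^2}{3p}\Big).
\end{align}

\begin{lemma}\label{lem:ode}
There is $R_0$ such that, for large $A$ and $R_0\ell\le x\le(1-\epsilon)A$, we have $p(x)\asymp\ell$ and
\begin{align}
\Big|\frac{d}{dx}D(p(x))+1\Big|\le\ell^{-5}+e^{-x/(800\ell)}. \label{eq:ode}
\end{align}
\end{lemma}
\begin{proof}
It suffices to prove this at $x_0$, eventually along a subsequence of any sequence with $A\to\infty$, $x_0/\ell\to\infty$ and $x_0\le(1-\epsilon)A$. Use the window with $q=p(x_0)$, and put
\[
R=\min\Big\{1200\log\ell,\frac{x_0}{2q}\Big\},\qquad \psi(\zeta)=\theta(x_0+q\zeta)-\theta(x_0)-q^2\zeta,\qquad\lambda=\log\alpha .
\]
Write $\tO$ for $O$ up to a fixed power of $R$, and let $\cR(R,\tau)=\{|\xi|\le R,\ |\eta|\le1+\tau\}$. Lemma~\ref{lem:apriori} applies uniformly at the points $x_0+q\xi$ with $|\xi|\le R$. So $\psi$ and $\lambda$ are analytic on $\cR(R,\delta_0/2)$ and real on the axis, with
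\[
\psi(0)=\psi'(0)=0,\qquad\psi''=O(1),\qquad\lambda(0)=O(1),\qquad\lambda'=\pi+o(1).
\]

\emph{Step 1: Taking logarithms.} We have $G=G(0)e^{i\psi}$ and $G^\#=1/G$. For $N\ge3$, differentiation gives, on a slightly smaller rectangle,
\[
e^{i\psi}\sum_{j<N}\frac{h^j}{j!}(e^{-i\psi})^{(2j)}=\exp\big(hS_1+h^2S_2+\tO(h^3)\big),\qquad S_1=-i\psi''-\psi'^2,\quad S_2=\tfrac12S_1''-i\psi'S_1' .
\]
Since $|\alpha|\ge ce^{-4|\xi|}$ and $R\le1200\log\ell$, we can fix $N$ so large that the error in \eqref{eq:difference} is $O(h^3|\alpha|)$. Therefore, for $|\xi|\le R-1$ and $|\eta-1|\le\delta_0/4$,
\begin{align}
\lambda=\cM[\psi]+\tO(h^3),\qquad \cM[\psi](\zeta):=i\pi+i\psi(\zeta)+(-i\psi+hS_1+h^2S_2)(\zeta-2i). \label{eq:logeq}
\end{align}
The branch $i\pi$ is the correct one because $\Im\lambda(i)\to\pi$ and $i\psi(i)-i\psi(-i)$ is real.

\emph{Step 2: An approximate solution.} Let $\psi_0$ solve
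\begin{align}
\psi_0''\Big(2(1+h\psi_0')^2-h+\frac{\pi^2}3h^2\Big)=-\pi,\qquad\psi_0(0)=\psi_0'(0)=0. \label{eq:model}
\end{align}
Then $h\psi_0'$ is a bounded analytic function of $h\zeta$ in a fixed disc. Hence $\psi_0^{(k)}=O(h^{k-2})$ for $k\ge2$ and $|\zeta|\le2R$. In particular, for $\psi_0$ we have $S_2=-\psi_0''^2+2i\psi_0'^2\psi_0''+\tO(h)$. Taylor's formula in the shifts $\pm2i$ yields
\begin{align}
\frac{\cM[\psi_0]-\cM[\psi_0]^\#}{2i}
&=\pi+2\psi_0''-\tfrac23\psi_0''''+h\big(-\psi_0''+4\psi_0'\psi_0''-8\psi_0''\psi_0'''\big)\notag\\
&\qquad+h^2\big(2\psi_0'^2\psi_0''-8\psi_0''^3\big)+\tO(h^3)\\
&=\pi+\psi_0''\big(2(1+h\psi_0')^2-h\big)+\big(-\tfrac{20}3+16-8\big)h^2\psi_0''^3+\tO(h^3) \label{eq:m1}\\
&=\tO(h^3), \label{eq:m2}
\end{align}
where \eqref{eq:m1} uses $\psi_0'''=-2h\psi_0''^2+\tO(h^2)$ and $\psi_0''''=10h^2\psi_0''^3+\tO(h^3)$, both obtained by differentiating \eqref{eq:model}; and \eqref{eq:m2} uses \eqref{eq:model} and $\frac43\psi_0''^2=\frac{\pi^2}3+\tO(h)$. Thus $\psi_0$ and $\lambda_0=\frac12(\cM[\psi_0]+\cM[\psi_0]^\#)$ are real on the axis and also satisfy \eqref{eq:logeq}.

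\emph{Step 3: Comparison.} Put $\psi_1=\psi-\psi_0$ and $\lambda_1=\lambda-\lambda_0$; both are $\tO(1)$. Suppose that $|\psi_1|\le\Delta$ on some rectangle $\cR(R',\tau)\subset\cR(R-1,\delta_0/4)$. Subtracting the two instances of \eqref{eq:logeq} and using Cauchy's estimates gives
\[
\lambda_1(\zeta)-i\psi_1(\zeta)+i\psi_1(\zeta-2i)=\tO(h\Delta+h^3),\qquad|\xi|\le R'-1,\quad|\eta-1|\le\tau/2 .
\]
By Lemma~\ref{lem:stability} in Appendix~\ref{app:stability}, $\psi_1=\tO(h\Delta+h^3+e^{-R'/8})$ on $\cR((R'-1)/4,\tau/8)$. Three applications, starting from $\Delta=\tO(1)$, give $\psi_1''(0)=\tO(h^3+e^{-R/128})$. Since $\psi''(0)=q^2p'(x_0)$, it follows from \eqref{eq:model} that
\[
D'(q)p'(x_0)=\frac{\psi''(0)}{\pi}\Big(2-h+\frac{\pi^2}3h^2\Big)=-1+\tO(h^3+e^{-R/128}).
\]
As $R\to\infty$, the error is eventually at most $\frac12\ell^{-5}+e^{-R/200}$. The choice of $R$ and the bound $q\le2\ell$ give \eqref{eq:ode}.
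\end{proof}

We now integrate twice. Define $\beta_A$ by $D(p(A/2))=A/2+\beta_A$. By Lemma~\ref{lem:apriori}, $\beta_A=o(A)$. For $R_0\ell\le x\le(1-\epsilon)A$, \eqref{eq:ode} gives
\[
D(p(x))=A+\beta_A-x+O(\ell^{-2}+\ell e^{-cx/\ell}).
\]
Direct calculation shows that
\[
\pi\Psi'=Q+\frac1{2Q}+\frac{\pi^2}{6Q^3},\qquad D(\pi\Psi'(d))=d+O(1/d).
\]
Since $D'\asymp\ell^2$ in the relevant range, $p(x)=\pi\Psi'(A+\beta_A-x)+O(\ell^{-4}+\ell^{-1}e^{-cx/\ell})$. Integrating from $A/2$ once more, we obtain a number $\gamma_A$ such that
\begin{align}
\theta(x)/\pi=K(A)-\gamma_A-\Psi(A+\beta_A-x)+O(\ell^{-1}+e^{-cx/\ell}),\qquad R_0\ell\le x\le(1-\epsilon)A. \label{eq:theta}
\end{align}
Together with \eqref{eq:exactcount}, this gives
\begin{align}
\Psi(d_j+\beta_A)+\gamma_A=2j+1+O(\ell^{-1}+e^{-c(A-d_j)/\ell}),\qquad\epsilon A\le d_j\le A-R_0\ell. \label{eq:quant}
\end{align}

\subsection{Convergence of the Constants and Proof of Theorem~\ref{thm:points}}
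The next lemma shows that a mass point well away from the origin hardly changes its depth when the amplitude grows.

\begin{lemma}\label{lem:compare}
Let $\epsilon$ be a sufficiently small absolute constant. For large $A$, all $A'\ge A$, and all $j$ with $3\epsilon A\le d_j(A)\le4\epsilon A$,
\[
|d_j(A')-d_j(A)|\le e^{-c\ell^2}.
\]
\end{lemma}
\begin{proof}
Use depth as the coordinate for both amplitudes, and mark the objects for $A'$ with a tilde. Let $\nu$ be the restriction of $\mu-\tilde\mu$ to $[0,A]$. By Lemma~\ref{lem:known}(a),
\[
\int(\log f-\log\tilde f)\,(\phi_1*\nu)=\int(U-\tilde U)\,d\nu\le0 .
\]
By Lemma~\ref{lem:known}(b), $(\phi_1*\nu)(s)$ differs from $\mathbf 1\{s\le A\}(f-\tilde f)(s)$ by $O(e^{-(s-A)^2/4})$. By the same lemma, both logarithms are $O(e^{-c\ell^2})$ for $|s-A|\le A/2$ and grow at most quadratically elsewhere. Hence
\[
\int_{-\infty}^A(f-\tilde f)(\log f-\log\tilde f)\le Ce^{-c\ell^2}.
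\]
The functions $f$ and $\tilde f$ are bounded and Lipschitz with absolute constants, so the left side is at least $c\sup_{s\le A}|f-\tilde f|^3$. They are also bounded below on $[0,A]$. It follows that, for large $A$,
\[
|U-\tilde U|\le e^{-c_2\ell^2}\qquad\text{on }[2\epsilon A,5\epsilon A],
\]
where $c_2>0$ is absolute and does not depend on $\epsilon$.

Choose $\epsilon$ so that $Q(5\epsilon)^2<c_2/2$. By Lemma~\ref{lem:apriori}, $a\ge e^{-c_2\ell^2/2}$ and $p\asymp\ell$ at these depths. At a mass point of $\tilde\mu$ in this range we have $\tilde U=0$, so \eqref{eq:level} gives $|1-\Theta|\le2e^{-c_2\ell^2/4}$. Such a point is therefore within $e^{-c\ell^2}$ of a mass point of $\mu$.

The mass points of $\mu$ in this range have spacing $\asymp1/\ell$. So, for every $A'\ge A$, the two midpoints $\frac12(d_j(A)+d_{j\pm1}(A))$ carry no mass of $\tilde\mu$. By Lemma~\ref{lem:known}(d), the number of depths below each midpoint is locally constant in $A'$, and hence constant. Thus $d_j(A')$ lies between these midpoints, which proves the lemma.
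\end{proof}

Let $A\le A'\le2A$, and let $s_1<s_2$ be the smallest and largest $d_j(A)$ in $[3\epsilon A,4\epsilon A]$. By \eqref{eq:quant} for both amplitudes and Lemma~\ref{lem:compare},
\[
\Psi(s_k+\beta_A)+\gamma_A=\Psi(s_k+\beta_{A'})+\gamma_{A'}+O(\ell^{-1}),\qquad k=1,2 .
\]
Here $s_2-s_1\asymp\ell^3$, and $\Psi''\asymp\ell^{-2}$ in the relevant range because $\beta_A,\beta_{A'}=o(A)$. Subtracting the two relations gives $\beta_A-\beta_{A'}=O(\ell^{-2})$, and then $\gamma_A-\gamma_{A'}=O(\ell^{-1})$. Summing over dyadic ranges shows that there are constants $\beta$ and $\gamma$ with
\begin{align}
\beta_A=\beta+O(\ell^{-2}),\qquad\gamma_A=\gamma+O(\ell^{-1}).
\end{align}
Since $\Psi'=O(\ell)$, both \eqref{eq:theta} and \eqref{eq:quant} remain true with $\beta,\gamma$ in place of $\beta_A,\gamma_A$.

This proves Theorem~\ref{thm:points} for $d_j\ge\epsilon A$. If $d_j(A)$ is large but less than $\epsilon A$, define $A_0<A$ by $d_j(A)=\frac72\epsilon A_0$. Apply Lemma~\ref{lem:compare} to the pair $(A_0,A)$. The smallest and largest indices that it covers have depths on opposite sides of $d_j(A)$, so it covers $j$ as well. The claim follows from \eqref{eq:quant} at amplitude $A_0\asymp d_j(A)$.\hfill$\blacksquare$

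\subsection{The Phase at the Origin and Proof of Theorem~\ref{thm:count}}
Take any sequence $A\to\infty$. We show that $K(A)-F(A)$ converges along a subsequence to a number in $[0,1]$. Use the window at $x_0=0$ from Theorem~\ref{thm:profiles}, with profile \eqref{eq:inner}, and put $\psi(\xi)=\theta(q\xi)-q^2\xi$. This is the increment of $\arg G$ over $[0,\xi]$.

\emph{Step 1: Removing a possible zero.} Suppose that $t<1$. By Hurwitz's theorem, $\alpha$ eventually has exactly two zeros in any fixed rectangle $|\xi|\le R$, $|\eta|\le1$. Since $\alpha$ is even and real on the axis, at most one of them lies in the upper half plane, and it has the form $it_A$ with $t_A\to t$. After passing to a subsequence, either $G$ always vanishes at such a point, or it has no zero in the upper half of the rectangle. In the first case put
\[
\widetilde G=G/\mathcal B,\qquad\mathcal B(\zeta)=\frac{\sinh\frac\pi2(\zeta-it_A)}{\sinh\frac\pi2(\zeta+it_A)} .
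\]
In the second case, and also when $t=1$, put $\widetilde G=G$.

The factor $\mathcal B$ has modulus one on $\eta=0$ and $\eta=1$, and its modulus is bounded below for $|\xi|\ge1$. So $\widetilde G=O(E)$ on $0\le\eta\le1$ by the maximum principle. The increment of $\arg\mathcal B$ over $[0,\xi]$ tends to $\pi(1-t)$ as first $A\to\infty$ and then $\xi\to\infty$. This includes the case $t=0$.

\emph{Step 2: The zero-free part.} As in Lemma~\ref{lem:apriori}, the boundary Harnack inequality shows that $\log|\widetilde G|$ converges along a subsequence, locally uniformly on $|\eta|<1$, to a harmonic function $v$. This function is even in $\xi$, vanishes on the real axis, and is at most $C(1+|\xi|)$ for $0<\eta<1$. By \eqref{eq:signs} and \eqref{eq:inner}, its boundary values on $\eta=1$ are
\begin{align}
v_1(\xi)=\tfrac12\log\big(r(\cosh\pi\xi+\cos\pi t)\big)=\tfrac\pi2|\xi|+\tfrac12\log\tfrac r2+\log\big|1+e^{-\pi|\xi|+i\pi t}\big| . \label{eq:v1}
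\end{align}
Let $\bar v$ be the Poisson integral in the strip $0<\eta<1$ with boundary values $0$ and $v_1$. If $t=1$, both $v$ and $\bar v$ equal $\log|\zeta-i|+O(1)$ near $i$, so their difference is bounded there. By the Phragm\'en--Lindel\"of principle, $\bar v-v$ is nonnegative. It is also harmonic, even in $\xi$, and zero on the boundary. Hence it is a multiple of $\cosh\pi\xi\,\sin\pi\eta$ \cite{Widder}.

By Lemma~\ref{lem:ode}, $\psi''$ is uniformly bounded for $\xi\ge R_0$, so $\partial_\eta v(\xi,0)$ grows at most linearly. The multiple is therefore zero, and on the real axis
\[
\partial_\xi\arg\widetilde G\longrightarrow-\partial_\eta v(\xi,0)=-(k*v_1)(\xi),\qquad k(\xi)=\frac{\pi}{4\cosh^2(\pi\xi/2)} .
\]
The kernel $k$ is an even probability density with Fourier transform $s/\sinh s$, so its variance is $\frac13$. We have
\begin{align}
\int_0^\infty\big((k*|\cdot|)(\xi)-\xi\big)\,d\xi&=\frac16,\\
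\int_0^\infty\log\big|1+e^{-\pi\xi+i\pi t}\big|\,d\xi&=\sum_{m\ge1}\frac{(-1)^{m+1}\cos m\pi t}{\pi m^2}=\pi\Big(\frac1{12}-\frac{t^2}4\Big).
\end{align}
Convolution with $k$ preserves the integral of an even integrable function over $(0,\infty)$. Integrating \eqref{eq:v1} accordingly, and adding the contribution of $\mathcal B$ when it is present, gives
\begin{align}
\lim_{A\to\infty}\frac{\psi(\xi)}\pi=-\frac{\xi^2}4-\frac{\xi}{2\pi}\log\frac r2+\vartheta-\frac16+o(1)\qquad\text{as }\xi\to\infty. \label{eq:innerphase}
\end{align}
Here $\vartheta=t^2/4$ if $\widetilde G=G$, and $\vartheta=t^2/4+1-t=(1-t/2)^2$ otherwise. In both cases $\vartheta\in[0,1]$.

\emph{Step 3: Matching.} Consider
\[
T(\xi)=\frac{3\theta(q\xi)-3\theta(2q\xi)+\theta(3q\xi)}{\pi}.
\]
This combination removes linear and quadratic terms and preserves constants. By \eqref{eq:innerphase}, $T(\xi)\to\vartheta-\frac16$ as first $A\to\infty$ and then $\xi\to\infty$. On the other hand, $q^3\Psi'''(A)\to0$, so \eqref{eq:theta} gives, for fixed $\xi\ge R_0$,
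\[
T(\xi)=K(A)-\gamma-\Psi(A+\beta)+o(1)+O(e^{-c\xi}).
\]
Hence $K(A)-F(A)\to\vartheta\in[0,1]$ along the subsequence. The original sequence was arbitrary, so Theorem~\ref{thm:count} follows.\hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}
The formula for $K(A)$ has three sources. The bulk of the input interval produces the terms of order $A^{4/3}$, $A^{2/3}$ and $\log A$, all with explicit coefficients. The endpoints enter only through the constants $\beta$ and $\gamma$. The neighborhood of the origin produces the shift by $\frac16$ and the rounding.

Two quantitative questions remain. We have shown that $\beta$ and $\gamma$ exist and are determined by Theorem~\ref{thm:points}, but we have not evaluated them. Also, the $o(1)$ term in \eqref{eq:main} comes from a compactness argument, so the theorem does not certify $K(A)$ at a specified amplitude. It would also be of interest to adapt the method to the number of shells in the vector channel, and to the channel with an additional power constraint, both of which were considered in \cite{DYPS}.

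\appendices
\section{Proof of Lemma~\ref{lem:fourier}}\label{app:fourier}
Translate $x_0$ to the origin. Put $\Gamma=w-\log f$, so that $U=\phi_2*\sigma-\phi_1*\Gamma$. By Lemma~\ref{lem:known}(b), $|\Gamma|\le Cw^2$ on the input interval, and $|U|+|\Gamma|\le C(1+x^2)$ everywhere. Since $q^3\asymp A$, enlarging $\Lambda$ extends \eqref{eq:window} to
\begin{align}
|U(x)|+|\Gamma(x)|+|(\phi_2*\sigma)(x)|\le Ce^{-q^2+\Lambda|x|/q},\qquad x\in\mathbb R. \label{eq:global}
\end{align}

\subsection{A Multiplier Bound}
Let $\mathcal T_m$ be the convolution operator that multiplies $e^{isx}$ by $m(s)$. Suppose that $m$ is entire and $|m(s+i\tau)|\le M(s)$ for $|\tau|\le2\Lambda/q$, where $M$ is integrable. We claim that
\begin{align}
|\mathcal T_m\sigma(x)|\le Ce^{\Lambda|x|/q}\;q\int M(s)\min\{1,e^{s^2-q^2}\}\,ds . \label{eq:mult}
\end{align}
Let $\chi(s)=\int_{-q}^qq\,\phi_1(q(s-u))\,du$. For $|\tau|\le2\Lambda/q$ we have $|\chi(s+i\tau)|\le C\chi(s)$ and $|1-\chi(s+i\tau)|\le C(1-\chi(s))$. Gaussian tail bounds give
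\[
e^{s^2-q^2}\chi(s)+1-\chi(s)\le C\min\{1,e^{s^2-q^2}\}.
\]
Now decompose
\[
\mathcal T_m\sigma=\mathcal T_{m\chi e^{s^2-q^2}}\big(e^{q^2}\phi_2*\sigma\big)+\mathcal T_{m(1-\chi)}\sigma .
\]
Shifting the Fourier integrals to $\Im s=\pm2\Lambda/q$ bounds both kernels by $Ce^{-2\Lambda|x|/q}$ times the integral in \eqref{eq:mult}. The claim follows from \eqref{eq:global} and $|\sigma|([x,x+1])\le C$.

\subsection{The Four Estimates}
Put $\Pi(s)=\Phi(b(s-b))$, $\Pi_0(s)=1-\Pi(s)-\Pi(-s)$ and $v=s-q$. Integration by parts in the Fourier integral shows that
\[
H(\cdot+iy)=\mathcal T_{\Pi(s)e^{-sy}}\,\mu\quad(y>0),\qquad\rho(\cdot+iy)=\mathcal T_{\Pi_0(s)e^{-sy}}\,\mu .
\]
The Lebesgue part of $\mu=\sigma+dx$ contributes $\Pi(0)=O(e^{-cq^4})$ to $H$ and $1-2\Pi(0)$ to $\rho$. Each of $\Pi$, $1-\Pi$ and $\Pi_0$ is bounded on $|\Im s|\le2\Lambda/q$ by a constant times its value at $\Re s$. These three functions are smoothed indicators of intervals. In every integral below, the frequencies at distance more than $\sqrt q$ from the respective interval contribute $O(e^{-cq^3})$, and we omit them.

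Up to a unimodular factor, $g$ has the multiplier $\Pi(s)e^{-qv\eta}$. Observe that
\begin{align}
e^{-qv\eta}\min\{1,e^{s^2-q^2}\}\le
\begin{cases}
e^{-qv\eta}, & s\ge q,\\
e^{-|v|(q+s-q\eta)}\le e^{-cq|v|}, & b-\sqrt q\le s\le q,
\end{cases} \label{eq:integrand}
\end{align}
where the last inequality uses $\eta\le1+\delta'$ and $b/q\to\delta>\delta'$. Now \eqref{eq:mult} gives \eqref{eq:g}.

For $\rho-1$, the frequencies satisfy $|s|\le(\frac14+o(1))q$. The integrand in \eqref{eq:mult} is then at most $\exp\big(q^2(\frac5{16}+\frac1{16}-1+o(1))\big)$, which gives \eqref{eq:rho}.

For \eqref{eq:V}, note that $|(\phi_1*\Gamma)(x+iy)|\le e^{y^2/2}(\phi_1*|\Gamma|)(x)$. By \eqref{eq:global}, the term $\phi_1*\Gamma$ contributes only $O(e^{-q^2\eta(2-\eta)/2}E)$ to $V$. The rest of the difference between $V$ and the sum in \eqref{eq:V} has the multiplier
\[
\Pi(s)e^{-qv\eta}\Big(e^{-v^2}-\sum_{j<N}\frac{(-v^2)^j}{j!}\Big)+(1-\Pi(s))\,e^{-qv\eta-v^2}.
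\]
The Taylor remainder is $O((|v|+1/q)^{2N})$ on the strip, so the first term contributes $O(h^NE)$ by \eqref{eq:integrand}. For the second term, the integrand in \eqref{eq:mult} is at most $Ce^{(2-\eta)qv}$ with $v\le-q/2$, so it contributes $O(e^{-cq^2}E)$.

Finally, the difference in \eqref{eq:w} has the multiplier $m(s)+m(-s)+\Pi_0(s)e^{(q^2-s^2)/2}$, where $m(s)=\Pi(s)e^{-qv}(e^{-v^2/2}-1)$. By \eqref{eq:integrand}, the first two terms contribute $O(hE)$. The last contributes $O(e^{-cq^2}E)$.\hfill$\blacksquare$

\section{Stability of the Linear Difference Equation}\label{app:stability}
\begin{lemma}\label{lem:stability}
Let $R\ge16$ and $0<\tau\le1$. Let $\lambda$ and $\psi$ be analytic and bounded by $M$ on $\cR(R,\tau)$, and real on the real axis. Suppose that $\psi(0)=\psi'(0)=0$ and
\[
|\lambda(\zeta)-i\psi(\zeta)+i\psi(\zeta-2i)|\le\Delta_0\qquad\text{for }|\xi|\le R,\quad|\eta-1|\le\tau .
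\]
Then $|\psi|\le C_\tau R^2(\Delta_0+Me^{-R/8})$ on $\cR(R/4,\tau/4)$.
\end{lemma}
\begin{proof}
Put $\Delta=\Delta_0+Me^{-R/8}$ and $S(\zeta)=i\psi(\zeta)-i\psi(\zeta-2i)$. The function $S$ is real on $\eta=1$, so $|\Im\lambda|\le\Delta_0$ on $\eta=\pm1$. In a rectangle of height two, the harmonic measure of a vertical side at distance $d$ is $O(e^{-\pi d/2})$. Hence $\Im\lambda=O(\Delta)$ on $\cR(3R/4,0)$. Since $\Im S$ is odd about the line $\eta=1$ and $|\lambda-S|\le\Delta_0$, the bound extends to $\cR(3R/4,\tau)$. Therefore $\lambda'=O(\Delta)$ on $\cR(5R/8,\tau/2)$, and Cauchy's estimate gives
\begin{align}
\psi'(\zeta)-\psi'(\zeta-2i)=O(\Delta),\qquad|\xi|\le5R/8,\quad|\eta-1|\le\tau/2. \label{eq:periodic}
\end{align}
On $\eta=1$ the left side equals $2i\Im\psi'(\zeta)$. The same harmonic measure bound gives $\Im\psi'=O(\Delta)$ on $\cR(R/2,0)$, and \eqref{eq:periodic} extends this to $\cR(R/2,\tau/2)$. Thus $\psi''=O(\Delta)$ on $\cR(R/4,\tau/4)$. Integrating twice from the origin completes the proof.
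\end{proof}

\end{document}
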